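\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}

\begin{document}

\title{Anderson models with fractional noise in space:
a short proof of continuity in the Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giordano, Jolis and Quer-Sardanyons showed that the hyperbolic and
parabolic Anderson models on the line, with a noise that is white in
time and fractional in space, depend continuously in law on the Hurst
index $H\in(\frac14,1)$. We deduce their theorem from one moment
estimate for It\^o integrals and the classical Gr\"onwall lemma. The
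argument is the same for both equations and for all $H$, and it needs
neither Wiener chaos expansions nor tightness. It also shows that,
for a suitable coupling, the solution is a locally Lipschitz function
of $H$ in $L^p(\Omega)$, for the uniform norm on any compact set.
\end{abstract}

\medskip

\noindent {\em MSC 2020:} 60H15; 60B10; 60G22

\smallskip

\noindent {\em Keywords:} Anderson model; Hurst index; Fourier
multiplier; convergence in law


\section{Introduction}

We study the stochastic wave equation
\begin{equation}
\frac{\partial^2 u^H}{\partial t^2}=\frac{\partial^2 u^H}{\partial x^2}
+u^H\dot W^H,\qquad u^H(0,\cdot)=\eta,\quad
\frac{\partial u^H}{\partial t}(0,\cdot)=0,
\label{wave}\tag{SWE}
\end{equation}
and the stochastic heat equation
\begin{equation}
\frac{\partial u^H}{\partial t}=\frac12\,\frac{\partial^2 u^H}{\partial x^2}
+u^H\dot W^H,\qquad u^H(0,\cdot)=\eta,
\label{heat}\tag{SHE}
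\end{equation}
on $[0,T]\times\R$, where $T>0$, $\eta\in\R$ and $H\in(\frac14,1)$.
Here $W^H$ is the centered Gaussian noise whose covariance, for
$\varphi,\psi\in\C_0^\infty(\R_+\times\R)$, is
\begin{equation}\label{eq:cov}
\EE\big[W^H(\varphi)W^H(\psi)\big]=c_H\int_0^\infty\!\!\int_\R
\F\varphi(t,\cdot)(\xi)\,\overline{\F\psi(t,\cdot)(\xi)}\,
|\xi|^{1-2H}\,d\xi\,dt,
\end{equation}
with $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$ and
$\F f(\xi)=\int_\R e^{-i\xi x}f(x)\,dx$. By a solution we mean a mild
It\^o solution, that is, an adapted random field satisfying
\begin{equation}\label{eq:mild}
u^H(t,x)=\eta+\int_0^t\!\int_\R G_{t-s}(x-y)\,u^H(s,y)\,W^H(ds,dy).
\end{equation}
For $t>0$, the kernel is $G_t(x)=\frac12 1_{\{|x|<t\}}$ in the case of
\eqref{wave} and $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ in the case of
\eqref{heat}. We put $G_t=0$ for $t\le0$.

Our purpose is to give a short proof of the following result of
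Giordano, Jolis and Quer-Sardanyons \cite[Thm.~1.1]{GJQ}.

\begin{theorem}\label{thm:main}
Consider either \eqref{wave} or \eqref{heat}. If
$H_n,H_0\in(\frac14,1)$ and $H_n\to H_0$, then $u^{H_n}\to u^{H_0}$ in
law in $\C([0,T]\times\R)$, for the topology of uniform convergence on
compact sets.
\end{theorem}

The range of indices is the natural one, since there is no solution
for $H\le\frac14$ (see \cite[Prop.~3.7]{BJQ17} and \cite{GJQ}).

The proof in \cite{GJQ} has two parts. Tightness is obtained by
different arguments for $H<\frac12$ and $H\ge\frac12$, the first of
which requires uniform versions of the estimates of
\cite{BJQ15,BJQ16}. The limit is then identified by passing from It\^o
to Skorohod integrals and proving the convergence of each term of the
Wiener chaos expansion. Balan and Liang \cite{BL}, who treat noises
colored in time, also proceed by tightness and termwise convergence,
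and they too separate the rough case from the regular one.

We instead subtract the equations for two indices $H$ and $H'$. The
argument rests on three observations.

\begin{itemize}\itemsep0cm
\item[(i)] Each $W^H$ is the image of one white noise under a Fourier
multiplier $m_H$. The integral in \eqref{eq:mild} is bilinear in
$(m_H,u^H)$, and $H\mapsto m_H$ is locally Lipschitz in a weighted
supremum norm.

\item[(ii)] One space of random fields serves for all $H$. In the
rough case, the integral asks for spatial regularity above $\frac12-H$
and returns regularity $H$. The condition $H>\frac14$ says exactly
that $\frac12-H<\frac14<H$. We therefore use the H\"older space of
order $\frac14$ with values in $L^p(\Omega)$.

\item[(iii)] The bilinear map is bounded on this space (Proposition
\ref{prop:key}). To prove this we need only elementary $L^1$ and
$L^\infty$ bounds on $G$, which are the same for both equations.
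\end{itemize}

Gr\"onwall's lemma then bounds the H\"older norm of $u^H-u^{H'}$ by
$C|H-H'|$, and Kolmogorov's criterion turns this into a bound on the
paths (Theorem \ref{thm:rate}). Theorem \ref{thm:main} follows at
once. To our knowledge, this rate of convergence is new for
\eqref{wave} and \eqref{heat}.

Several ingredients come from earlier work. The coupling in (i) is a
real-valued form of the spectral coupling of \cite{GJQ}. Bounding the
spectral densities by one power near zero and another near infinity is
done in \cite{GJQ,BL}. The use of a Gagliardo seminorm for the
stochastic integral, and the splitting of the increment of a product
in Lemma \ref{lem:product}, are taken from \cite{BJQ15,HHLNT}.
H\"older bounds are carried along the Picard iterations in
\cite{BJQ16}. Finally, Section \ref{sec:conv} is the classical
argument for the dependence of an It\^o equation on a parameter.

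Among related results, continuity in law is proved in \cite{GJQ1,JOQ}
for additive noise, in \cite{Bezdek} for the nonlinear heat equation
with a Riesz covariance, and in \cite{Liang} for the parabolic model
with rough initial data. For Lipschitz dependence on $H$ in the case of
ordinary stochastic differential equations, see the survey \cite{KNP}.

Section \ref{sec:prel} sets up the coupling and the stochastic
integrals. Section \ref{sec:key} contains the moment estimate, and
Section \ref{sec:conv} the proof of Theorem \ref{thm:main}. The bounds
on $G$ and the statement of Kolmogorov's criterion are in the Appendix.


\section{Preliminaries}
\label{sec:prel}

Fix a compact interval $K\subset(\frac14,1)$. Since
$-1<1-2H<\frac12$ on $K$, we can choose
\[
0<\kappa<1,\quad 0<\alpha<\beta<\tfrac12
\qquad\text{with}\qquad -\kappa<1-2H<\alpha\quad\text{for all }H\in K.
\]
Set $\gamma:=\frac34+\frac\beta2<1$ and fix any
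$p>\max\{16,\frac2{1-\gamma}\}$. The letter $C$ denotes constants that
depend only on $T,\eta,K$ and these exponents. We write $\|\cdot\|_p$
for the norm of $L^p(\Omega)$, $\|\cdot\|_{L^q}$ for that of $L^q(\R)$,
and $\Delta_w\varphi:=\varphi(\cdot+w)-\varphi$.

\subsection{Spectral representation of the noise}

By a \emph{multiplier} we mean a real, even, measurable function $m$
on $\R\setminus\{0\}$ such that
\[
\|m\|_*:=\sup_{\xi\ne0}\frac{|m(\xi)|}{\sqrt{\rho(\xi)}}<\infty,
\qquad\text{where}\quad
\rho(\xi):=\begin{cases}|\xi|^{-\kappa},&|\xi|\le1,\\
|\xi|^{\alpha},&|\xi|>1.\end{cases}
\]
Let $m_H(\xi):=\sqrt{2\pi c_H}\,|\xi|^{\frac12-H}$. The function
$H\mapsto c_H$ is smooth and positive, and $1-2H$ stays in a compact
subset of $(-\kappa,\alpha)$. Hence, for $H\in K$,
\[
|m_H(\xi)|+|\partial_Hm_H(\xi)|
\le C\big(1+\big|\log|\xi|\big|\big)|\xi|^{\frac12-H}
\le C\sqrt{\rho(\xi)}.
\]
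By the mean value theorem,
\begin{equation}\label{eq:mH}
\|m_H\|_*\le C,\qquad \|m_H-m_{H'}\|_*\le C|H-H'|,\qquad H,H'\in K.
\end{equation}
For a measurable function $\varphi:\R\to\R$, define
\[
N(\varphi)^2:=\|\varphi\|_{L^1}^2
+\int_0^1\|\Delta_w\varphi\|_{L^2}^2\,\frac{dw}{w^{1+\alpha}}.
\]
This is finite for test functions and for indicators of bounded
intervals.

\begin{lemma}\label{lem:mult}
If $m$ is a multiplier and $N(\varphi)<\infty$, then
$m(D)\varphi:=\F^{-1}(m\F\varphi)$ is a real-valued element of
$L^2(\R)$, and $\|m(D)\varphi\|_{L^2}\le C\|m\|_*N(\varphi)$.
\end{lemma}

\begin{proof}
We show that $\int_\R|\F\varphi|^2\rho\,d\xi\le CN(\varphi)^2$. On
$\{|\xi|\le1\}$, the weight $\rho$ is integrable and
$|\F\varphi|\le\|\varphi\|_{L^1}$. For $|\xi|>1$,
\[
\int_0^1|e^{i\xi w}-1|^2\frac{dw}{w^{1+\alpha}}
=|\xi|^\alpha\int_0^{|\xi|}|e^{iz}-1|^2\frac{dz}{z^{1+\alpha}}
\ge C^{-1}\rho(\xi).
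\]
Multiply by $|\F\varphi(\xi)|^2$, integrate over $\{|\xi|>1\}$, and
apply Plancherel's identity to $\Delta_w\varphi$. This gives the
bound. The function $m(D)\varphi$ is real because $m$ is real and even.
\end{proof}

Let $W$ be a real space-time white noise on $\R_+\times\R$. From now
on we take
\begin{equation}\label{eq:coupling}
W^H(\varphi):=\int_0^\infty\!\!\int_\R
\big[m_H(D)\varphi(s,\cdot)\big](y)\,W(ds,dy).
\end{equation}
By Plancherel's identity, this centered Gaussian family has covariance
\eqref{eq:cov}. Its definition does not involve $K$. The words
\emph{adapted} and \emph{predictable} will refer to the completed
filtration of $W$, which contains that of every $W^H$.

\subsection{Stochastic integrals}

For a multiplier $m$ and a predictable random field $S$, we set
\[
I_m(S):=\int_0^T\!\!\int_\R\big[m(D)S(s,\cdot)\big](y)\,W(ds,dy),
\]
an ordinary It\^o integral against white noise \cite{Walsh,DQ}. The
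integrand is a predictable $L^2(\R)$-valued process, as one sees by
applying Fubini's theorem to $\F S(s,\cdot)(\xi)$. The
Burkholder--Davis--Gundy inequality, Minkowski's inequality in
$L^{p/2}(\Omega)$ and Lemma \ref{lem:mult} give
\begin{equation}\label{eq:BDG}
\|I_m(S)\|_p^2\le C\|m\|_*^2\int_0^T\big\|N(S(s,\cdot))\big\|_p^2\,ds,
\end{equation}
and $I_m(S)$ is well defined whenever the last integral is finite.

The It\^o integral with respect to $W^H$ used in
\cite{Dalang,BJQ15,GJQ} coincides with $I_{m_H}$. Indeed, the two
agree on simple processes by \eqref{eq:coupling}, and both are
isometries for the norm in which the simple processes are completed,
whose square is
\[
c_H\,\EE\int_0^T\!\!\int_\R|\F S(s,\cdot)(\xi)|^2|\xi|^{1-2H}d\xi\,ds
=\EE\int_0^T\|m_H(D)S(s,\cdot)\|_{L^2}^2\,ds.
\]

\subsection{The solution and its Picard iterations}
\label{sec:solution}

For fixed $H$, the unique solution $u^H(t,x)$ of \eqref{eq:mild} is the
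limit in $L^2(\Omega)$ of the iterations $u_0^H=\eta$ and
\begin{equation}\label{eq:picard}
u_{k+1}^H(t,x)=\eta+\int_0^t\!\int_\R G_{t-s}(x-y)\,u_k^H(s,y)\,W^H(ds,dy).
\end{equation}
See \cite[Thm.~13]{Dalang} and \cite[Thm.~4.3]{DQ} for $H\ge\frac12$,
and \cite[Thms.~1.1 and 3.9]{BJQ15} for $H<\frac12$. Since the
iterations are built from the noise by elementary integrals and limits
in $L^2(\Omega)$, the law of $u^H$ depends only on the law of $W^H$.
Thus the choice \eqref{eq:coupling} entails no loss of generality.

We quote these results only to specify which random field $u^H$ is. We
use none of their estimates, and the convergence of \eqref{eq:picard}
will be proved again in Section \ref{sec:conv}.


\section{Moment estimate for the stochastic convolution}
\label{sec:key}

In this section we prove the estimate on which the rest depends. For
$z=(t,x)$ and $z'=(t',x')$, let $\delta(z,z'):=|t-t'|^{1/2}+|x-x'|$.
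For a random field $v$ and $\tau\in[0,T]$, put
\[
|v|_\tau:=\sup_{z}\|v(z)\|_p
+\sup_{z\ne z'}\frac{\|v(z')-v(z)\|_p}{\delta(z,z')^{1/4}},
\]
where $z,z'$ range over $[0,\tau]\times\R$. This quantity is
non-decreasing in $\tau$. Let $\X$ be the Banach space of adapted
fields with $|v|_T<\infty$, where modifications are identified.

Every $v\in\X$ has a predictable modification, which is the one we
integrate. Indeed, sampling $v$ on the grid of mesh $2^{-k}$, at left
endpoints in time, gives predictable fields $v_k$ with
$\|v_k(z)-v(z)\|_p\le C2^{-k/8}|v|_T$, so that $v_k(z)\to v(z)$ almost
surely for each $z$.

For a multiplier $m$ and $v\in\X$, define
\[
(\Phi_mv)(t,x):=I_m\big((s,y)\mapsto G_{t-s}(x-y)\,v(s,y)\big).
\]
This expression is linear in $m$ and in $v$.

\begin{proposition}\label{prop:key}
The field $\Phi_mv$ is well defined and belongs to $\X$. Moreover,
\begin{equation}\label{eq:key}
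|\Phi_mv|_\tau^p\le C\|m\|_*^p\int_0^\tau|v|_s^p\,ds,
\qquad \tau\in[0,T].
\end{equation}
\end{proposition}

The proof comes after two lemmas. The first removes the random factor
from the integrand, and the second bounds what is left.

\begin{lemma}\label{lem:product}
For $v\in\X$, $s\in[0,T]$ and a deterministic $f\in L^2(\R)$ with
$N(f)<\infty$,
\[
\big\|N\big(f\,v(s,\cdot)\big)\big\|_p^2
\le C\,|v|_s^2\,\big(N(f)^2+\|f\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Write $V=v(s,\cdot)$. From
$\Delta_w(fV)(y)=\Delta_wf(y)\,V(y+w)+f(y)\,\Delta_wV(y)$ we get, for
$w>0$,
\[
\|\Delta_w(fV)(y)\|_p\le|v|_s\big(|\Delta_wf(y)|+w^{1/4}|f(y)|\big).
\]
Also $\|f(y)V(y)\|_p\le|v|_s|f(y)|$. We apply Minkowski's inequality
in $L^p(\Omega)$ to the first term of $N$, and in $L^{p/2}(\Omega)$ to
the second:
\[
\|N(fV)\|_p^2\le|v|_s^2\left(\|f\|_{L^1}^2
+2\int_0^1\big(\|\Delta_wf\|_{L^2}^2+w^{1/2}\|f\|_{L^2}^2\big)
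\frac{dw}{w^{1+\alpha}}\right).
\]
The integral $\int_0^1w^{-\frac12-\alpha}\,dw$ is finite because
$\alpha<\frac12$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $z=(t,x)$ and $z'=(t',x')$ with $0\le t\le t'\le T$, and write
$\delta=\delta(z,z')$. For $s\in(0,t')\setminus\{t\}$, set
\[
f_s(y):=G_{t'-s}(x'-y)-G_{t-s}(x-y),\qquad
r(s):=\begin{cases}t-s,&s<t,\\ t'-s,&s>t.\end{cases}
\]
Then $N(f_s)^2+\|f_s\|_{L^2}^2\le C\,\delta^{1/2}\,r(s)^{-\gamma}$.
\end{lemma}

\begin{proof}
Write $f=f_s$ and $r=r(s)$. For $w>0$, Lemma \ref{lem:G} gives
\[
\|f\|_{L^\infty}\le\frac C{\sqrt r},\qquad
\|f\|_{L^1}\le C\min\Big\{1,\frac\delta{\sqrt r}\Big\},\qquad
\|\Delta_wf\|_{L^1}\le C\frac w{\sqrt r}.
\]
(When $s>t$, we have $f=G_r(x'-\cdot)$ and $r\le t'-t\le\delta^2$, so
the minimum equals $1$.) Since $\min\{1,a\}\le a^{1/2}$ and $r\le T$,
\[
\|f\|_{L^1}^2+\|f\|_{L^2}^2
\le\big(\|f\|_{L^1}+\|f\|_{L^\infty}\big)\|f\|_{L^1}
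\le C\delta^{1/2}r^{-3/4}\le C\delta^{1/2}r^{-\gamma}.
\]
Next, $\min\{1,a,b\}\le a^{1/2}b^\beta$ for $a,b\ge0$, because
$\frac12+\beta\le1$. Using also
$\|\Delta_wf\|_{L^1}\le2\|f\|_{L^1}$, we obtain
\[
\|\Delta_wf\|_{L^2}^2\le2\|f\|_{L^\infty}\|\Delta_wf\|_{L^1}
\le\frac C{\sqrt r}\min\Big\{1,\frac\delta{\sqrt r},\frac w{\sqrt r}\Big\}
\le C\delta^{1/2}w^\beta r^{-\gamma}.
\]
As $\beta>\alpha$, this is integrable against $w^{-1-\alpha}dw$ on
$(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We keep the notation of Lemma \ref{lem:kernel}, with $t'\le\tau$. The
two lemmas and H\"older's inequality yield
\begin{equation}\label{eq:holder}
\int_0^{t'}\big\|N\big(f_s\,v(s,\cdot)\big)\big\|_p^2\,ds
\le C\delta^{1/2}\int_0^{t'}r(s)^{-\gamma}|v|_s^2\,ds
\le C\delta^{1/2}\Big(\int_0^\tau|v|_s^p\,ds\Big)^{2/p}.
\end{equation}
In the last step we used that $q:=\frac{\gamma p}{p-2}<1$ by the choice
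of $p$, so that $\int_0^{t'}r(s)^{-q}ds\le2\int_0^Tr^{-q}dr<\infty$.

For $t=0$, the function $f_s(y)v(s,y)$ is the integrand of
$\Phi_mv(z')$. Hence $\Phi_mv$ is well defined by \eqref{eq:holder},
and it is adapted because this integrand vanishes for $s\ge t'$. For
general $t$, the function $f_s(y)v(s,y)$ is the integrand of
$\Phi_mv(z')-\Phi_mv(z)$, so \eqref{eq:BDG} and \eqref{eq:holder} give
\[
\|\Phi_mv(z')-\Phi_mv(z)\|_p
\le C\|m\|_*\,\delta(z,z')^{1/4}\Big(\int_0^\tau|v|_s^p\,ds\Big)^{1/p}.
\]
This bounds the second supremum in $|\Phi_mv|_\tau$. To bound the
first, take $z=(0,x')$, for which $\Phi_mv(z)=0$ and
$\delta(z,z')\le\sqrt T$.
\end{proof}


\section{Convergence of the solutions}
\label{sec:conv}

We now prove a quantitative form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rate}
Let the noises be given by \eqref{eq:coupling}. Each $u^H$, $H\in K$,
has a continuous modification. For every $L>0$ there is a constant
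$C_L$ such that these modifications satisfy
\begin{equation}\label{eq:rate}
\Big\|\sup_{t\le T,\,|x|\le L}\big|u^H(t,x)-u^{H'}(t,x)\big|\Big\|_p
\le C_L\,|H-H'|,\qquad H,H'\in K.
\end{equation}
\end{theorem}

\begin{proof}
There are three steps. We abbreviate $\Phi_H:=\Phi_{m_H}$.

\smallskip

\noindent{\it Step 1: a uniform bound.} The iterations
\eqref{eq:picard} are $u_k^H=\sum_{j=0}^k\Phi_H^j\eta$. By
\eqref{eq:mH}, \eqref{eq:key} and induction on $j$,
\[
|\Phi_H^j\eta|_\tau^p\le|\eta|^p\,\frac{(C\tau)^j}{j!},
\qquad \tau\in[0,T],\ H\in K.
\]
Therefore $u_k^H$ converges in $\X$, and its limit is $u^H$ by Section
\ref{sec:solution}. Since $\Phi_H$ is bounded on $\X$, we have
\begin{equation}\label{eq:bound}
u^H=\eta+\Phi_Hu^H,\qquad \sup_{H\in K}|u^H|_T\le C.
\end{equation}

\noindent{\it Step 2: comparison of two indices.} By bilinearity,
\[
u^H-u^{H'}=\Phi_H\big(u^H-u^{H'}\big)+\Phi_{m_H-m_{H'}}\,u^{H'}.
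\]
Apply \eqref{eq:key} to both terms, and use \eqref{eq:mH} and
\eqref{eq:bound}:
\[
|u^H-u^{H'}|_\tau^p\le C\int_0^\tau|u^H-u^{H'}|_s^p\,ds+C|H-H'|^p.
\]
The left-hand side is bounded in $\tau$, so Gr\"onwall's lemma gives
\begin{equation}\label{eq:lip}
|u^H-u^{H'}|_T\le C|H-H'|.
\end{equation}

\noindent{\it Step 3: from moments to paths.} On
$Q=[0,T]\times[-L,L]$ we have $\delta(z,z')^{1/4}\le C_L|z-z'|^{1/8}$.
Since $p>16$, Theorem \ref{thm:kolm} applies with $d=2$ and
$\theta=\frac18$. As $L$ is arbitrary, every $v\in\X$ has a
modification that is continuous on $[0,T]\times\R$, and
$\|\sup_Q|v|\,\|_p\le C_L|v|_T$. Taking $v=u^H$ gives the first
assertion. Taking $v=u^H-u^{H'}$ and using \eqref{eq:lip} gives
\eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $K$ containing $H_0$ and all the $H_n$. By \eqref{eq:rate}, the
supremum of $|u^{H_n}-u^{H_0}|$ over any compact set tends to zero in
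probability. Thus $u^{H_n}\to u^{H_0}$ in probability in
$\C([0,T]\times\R)$, and hence in law.
\end{proof}

\begin{remark}
Since $p$ can be taken arbitrarily large, \eqref{eq:rate} holds for
every $p\ge1$. Moreover, \eqref{eq:bound} and \eqref{eq:lip} allow us
to apply Theorem \ref{thm:kolm} in the variables $(H,t,x)$, with $d=3$
and $p>24$. So $u^H(t,x)$ has a modification that is jointly continuous
on $(\frac14,1)\times[0,T]\times\R$. For this modification, the
convergence in Theorem \ref{thm:main} is almost sure.
\end{remark}


\appendix

\section{Auxiliary results}

The following lemma is the only place where the two equations are
treated separately.

\begin{lemma}\label{lem:G}
For both kernels, all $0<r\le r'\le T$ and all $w\in\R$,
\[
\|G_r\|_{L^1}\le C,\qquad \|G_r\|_{L^\infty}\le\frac C{\sqrt r},\qquad
\|G_{r'}(\cdot+w)-G_r\|_{L^1}\le C\,\frac{\sqrt{r'-r}+|w|}{\sqrt r}.
\]
\end{lemma}

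\begin{proof}
For the wave kernel, the three norms are at most $r$, $\frac12$ and
$(r'-r)+|w|$. This suffices because $r,r'\le T$.

For the heat kernel, the first two norms equal $1$ and
$(2\pi r)^{-1/2}$. We have
$\|\partial_xG_r\|_{L^1}=2G_r(0)\le r^{-1/2}$. Also
$\partial_rG_r(x)=\frac1{2r}\big(\frac{x^2}r-1\big)G_r(x)$, which gives
$\|\partial_rG_r\|_{L^1}\le1/r$. Hence the third norm is at most
$|w|r^{-1/2}+\log(r'/r)$. It remains to use $\log(1+a)\le\sqrt a$ with
$a=(r'-r)/r$.
\end{proof}

We use Kolmogorov's continuity criterion in the following standard
form; see \cite[Ch.~I, Thm.~2.1]{RY} and its proof.

\begin{theorem}\label{thm:kolm}
Let $Q\subset\R^d$ be a compact rectangle, $\theta\in(0,1]$ and
$p>d/\theta$. Suppose that a random field $v$ satisfies
$\|v(z)\|_p\le A$ and $\|v(z)-v(z')\|_p\le A|z-z'|^\theta$ for all
$z,z'\in Q$. Then $v$ has a continuous modification, for which
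$\|\sup_Q|v|\,\|_p\le cA$, where $c$ depends only on $Q$, $\theta$ and
$p$.
\end{theorem}

The dependence on $A$ comes directly from the dyadic chaining. The
largest increment between neighboring points of the $k$-th dyadic grid
has $L^p(\Omega)$-norm at most $cA\,2^{-k(\theta-d/p)}$, and these
bounds are summable in $k$.


\end{document}
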